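\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\Le}{|\log\e|}
\newcommand{\en}{\mathfrak e}
\newcommand{\WW}{\mathbb W}
\newcommand{\ho}{A^{\mathrm{hom}}}
\newcommand{\HH}{\mathcal H}
\newcommand{\flt}{\mathrm{flat}}
\newcommand{\tu}{\tilde u}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Vortex motion in periodic media]{Topological singularities in periodic media: vortex motion and the pinning threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the gradient flow of the Ginzburg-Landau energy in a periodic medium with bounded measurable coefficients, as the coherence length $\e$ and the period $\delta$ vanish together. If $\delta\le c_0\e/\Le$, planar vortices follow the gradient flow of the homogenized renormalized energy, and in dimension $n\ge3$ vortex filaments move by mean curvature in the homogenized metric. In the plane the scale $\e/\Le$ is optimal: for $\delta=K\e/\Le$ with $K$ large, a fixed smooth medium can hold a vortex at rest against a non-zero macroscopic force. For $|\log\delta|/\Le\to\lambda<1$ we give a condition under which vortices remain frozen for all times. The motion laws rest on a substitute for translation invariance whose defect is exponentially small in $\e/\delta$.

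\vskip5pt\noindent
\textsc{AMS subject classifications:} 35Q56, 35B27, 35K57, 53E10, 49J45.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Vortices in superconductors and dislocations in crystals affect the response of a material mainly through their motion, and heterogeneities are often introduced on purpose to stop it. Here we determine, within the Ginzburg-Landau (GL) model, how fine a periodic microstructure must be for the singularities to move through it as through a homogeneous material.

The homogeneous case is well understood. For the GL heat flow with coherence length $\e$, planar vortices move on the time scale $\Le$ along the gradient flow of the renormalized energy $\WW$ of \cite{BBH}; see \cite{Lin1,JS1,SS1}. In higher dimension the singular set moves by mean curvature \cite{JS2,Lin2,BOS}.

To describe a heterogeneous medium, let $\Omega\subset\R^n$ be smooth and bounded, and let $A,b,m$ be measurable and periodic with respect to a lattice $\mathcal L$. We assume that $A$ is a symmetric matrix, that $b$ and $m$ are scalar, and that $b$, $m$ and the eigenvalues of $A$ lie in $[\alpha,\beta]\subset(0,+\infty)$. Given a period $\delta=\delta_\e$, we set for $u:\Omega\to\R^2$
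\[
E_\e(u):=\int_\Omega\en\,dx,\qquad \en:=\frac12A\Big(\frac x\delta\Big)\nabla u:\nabla u+\frac1{\e^2}b\Big(\frac x\delta\Big)W(u),\qquad W(u):=\frac14(1-|u|^2)^2,
\]
and we consider the flow
\begin{equation}\label{flow}
m\Big(\frac x\delta\Big)\partial_tu_\e=\dv\Big(A\Big(\frac x\delta\Big)\nabla u_\e\Big)+\frac1{\e^2}b\Big(\frac x\delta\Big)(1-|u_\e|^2)u_\e,\qquad u_\e|_{\partial\Omega}=g,\quad u_\e(0)=u^0_\e.
\end{equation}
Throughout, $g\in C^\infty(\partial\Omega;\mathcal S^1)$, and $u_\e^0\in H^1(\Omega;\R^2)$ has trace $g$ and satisfies $|u^0_\e|\le1$.

The static problem for $n=2$, $A=aI$ and $b=1$ was solved by Alicandro, Braides, Cicalese, De Luca and Piatnitski \cite{ABCDP}. If $\ho$ is the homogenized matrix and $\lambda:=\min\{1,\lim|\log\delta|/\Le\}$, then in the $\Gamma$-limit of $E_\e/\Le$ a vortex of degree $\pm1$ costs
\begin{equation}\label{sigma}
\sigma(a):=\pi\Big((1-\lambda)\operatorname{ess\,inf}a+\lambda\sqrt{\det\ho}\Big).
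\end{equation}
Those authors ask for a finer description, of the kind that governs the dynamics in the homogeneous case. Motion laws are known for weights that do not oscillate (see e.g.\ \cite{ST}). Duerinckx and Serfaty \cite{DS} single out the derivation of effective dynamics under rapidly oscillating pinning as a largely open problem, and obtain preliminary results for a diverging number of vortices. For static results with $\delta\ll\e$ see also \cite{DRS}.

One might expect the homogenized motion law whenever $\delta\ll\e$. The following heuristic argument suggests otherwise. The core of a vortex has size $\e$ and an analytic profile. Its energy should therefore depend on its position in the periodicity cell through a Peierls barrier of height about $e^{-c\e/\delta}$. This barrier is climbed over a distance $\delta$, so it exerts a force of about $\delta^{-1}e^{-c\e/\delta}$, whereas the driving force $\nabla\WW$ is of order one. The two balance at $\delta\sim\e/\Le$, a scale that the parameter $\lambda$ does not detect.

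Our results confirm this picture. After the change of variables $x\mapsto(\ho)^{-1/2}x$ and a rescaling of time, we may assume that
\begin{equation}\label{normal}
\ho=I,\qquad \text{the mean value of $m$ is }1.
\end{equation}
We do so except in Theorem \ref{thm:frozen} and its proof. In Section \ref{sec:stress} we fix a constant $c_0>0$, depending only on $n,\alpha,\beta,\mathcal L$, and the mobile regime is
\begin{equation}\label{regime}
\delta_\e\le c_0\frac{\e}{\Le}.
\end{equation}
The following two theorems are proved in Section \ref{sec:mobile}; $Ju$ denotes the Jacobian of $u$.

\begin{theorem}\label{thm:2d}
Let $n=2$, let $\Omega$ be simply connected, and assume \eqref{regime}. Let $d_1,\dots,d_M\in\{\pm1\}$ have sum $\deg g$, and let $x(s)=(x_1(s),\dots,x_M(s))$, $s\in[0,S]$, be distinct points of $\Omega$ solving
\begin{equation}\label{ode}
\pi\dot x_i=-\nabla_{x_i}\WW(x),\qquad i=1,\dots,M.
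\end{equation}
Set $\mu(s):=\sum_id_i\delta_{x_i(s)}$. If $\|Ju^0_\e-\pi\mu(0)\|_\flt\to0$ and $E_\e(u^0_\e)\le\pi M\Le+C$, then
\[
\lim_{\e\to0}\ \sup_{s\in[0,S]}\|Ju_\e(s\Le)-\pi\mu(s)\|_\flt=0.
\]
\end{theorem}

\begin{theorem}\label{thm:nd}
Let $n\ge3$ and assume \eqref{regime}. Let $(\Gamma_t)_{t\in[0,T]}$ be a smooth mean curvature flow of closed, oriented, embedded $(n-2)$-dimensional submanifolds of $\Omega$. Assume that $E_\e(u^0_\e)\le C\Le$. If the relations
\[
Ju_\e(t)\to\pi\Gamma_t\ \text{ as currents},\qquad \int_\Omega\dist^2(x,\Gamma_t)\,\en(x,t)\,dx=o(\Le)
\]
hold for $t=0$, then they hold for every $t\in[0,T]$.
\end{theorem}

In Section \ref{sec:sharp} we show that Theorem \ref{thm:2d} fails if $c_0$ is replaced by a large constant, even for a smooth medium that does not depend on $\e$.

\begin{theorem}\label{thm:sharp}
Let $\Omega=B_1\subset\R^2$, $g(x)=(x_1+ix_2)e^{ix_1}$, $A=I$, $m=1$ and $b(y)=1+\kappa\cos(2\pi y_2)$. There is $K_0$ such that for every $K\ge K_0$ there is a sequence $\e_j\to0$ with the following property. For almost every $\kappa\in(0,1)$ and all large $j$, equation \eqref{flow} with $\e=\e_j$ and $\delta=K\e_j/|\log\e_j|$ has a stationary solution $u_j$, and
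\[
|u_j|\le1,\qquad \|Ju_j-\pi\delta_0\|_\flt\to0,\qquad E_{\e_j}(u_j)\le\pi|\log\e_j|+C.
\]
On the other hand, for one vortex of degree one, $\nabla\WW(0)\ne0$.
\end{theorem}

Finally, in Section \ref{sec:frozen} we turn to the range $\lambda<1$ of \cite{ABCDP}.

\begin{theorem}\label{thm:frozen}
Let $n=2$, $b=m=1$ and $A=aI$, where $a$ is continuous and $\Z^2$-periodic, and the connected components of $\{a=\min a\}$ are bounded. Assume that $\delta_\e\to0$ and $\lambda<1$. Let $\mu=\sum_{i=1}^Md_i\delta_{x_i}$, with distinct $x_i\in\Omega$ and $d_i\in\{\pm1\}$. If $\|Ju^0_\e-\pi\mu\|_\flt\to0$ and $E_\e(u_\e^0)/\Le\to M\sigma(a)$, then
$\sup_{t\ge0}\|Ju_\e(t)-\pi\mu\|_\flt\to0$.
\end{theorem}

The main difficulty is the loss of translation invariance. The classical motion laws are obtained by testing the equation with $X\cdot\nabla u$. Here this produces derivatives of the coefficients, which are of order $1/\delta$ if they exist at all. We replace the derivative along a lattice vector by the logarithm of the translation by one period, expanded in finite differences and truncated at order $N\sim\e/\delta$. This operator plays the role of the crystal momentum. It commutes exactly with the coefficients, and on solutions it obeys the Leibniz rule up to an error $2^{-N}$. The outcome is a stress-energy identity valid in every dimension (Proposition \ref{prop:stress}).

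Several ingredients come from earlier work. Iterated lattice differences were used by Armstrong, Kuusi and Smart \cite{AKS} to prove large-scale analyticity for linear periodic elliptic equations; Lemma \ref{lem:analytic} is a nonlinear parabolic counterpart of their estimate. Exponentially small pinning is known in spatially one-dimensional problems and for fronts in strips \cite{FS,MW}. Pinning of interfaces in periodic media is studied in \cite{FM}, and pinning of discrete vortices in \cite{ADGP}. Once the stress-energy identity is available, we follow the schemes of \cite{JS1,Lin1} in the plane and of \cite{AS,JS2,Lin2} in higher dimension. Theorem \ref{thm:sharp} uses a Lyapunov-Schmidt reduction, in the spirit of \cite{DKM}, based on the coercivity estimate of Gravejat, Pacherie and Smets \cite{GPS}. We bound the barrier from below by means of its analytic dependence on the contrast $\kappa$.

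Some questions remain open. We do not identify the optimal constant in \eqref{regime}, we do not go past collisions or singular times, and we do not claim that \eqref{regime} is optimal for filaments. A converse of Theorem \ref{thm:2d} cannot hold for every medium, since constant coefficients are periodic. It would be interesting to characterize the media that pin at the scale $\e/\Le$.

\section{Notation and preliminary results}\label{sec:prelim}

\noindent{\bf Basic notation.}
We identify $\R^2$ with $\mathbb C$, write $u\cdot v$ for the real scalar product, and set $j(u):=iu\cdot\nabla u$. The Jacobian $Ju=\frac12dj(u)$ is regarded as an $(n-2)$-current. For $n=2$ it equals $\det\nabla u$, and $\|\cdot\|_\flt$ is the norm obtained by testing with compactly supported $1$-Lipschitz functions. We recall from \cite[Lemma 1.1]{ABCDP} that
\begin{equation}\label{jac}
\|Ju-Jv\|_\flt\le C\|u-v\|_{L^2}(\|\nabla u\|_{L^2}+\|\nabla v\|_{L^2}).
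\end{equation}
We write $\|\cdot\|_U$ for the norm of $L^2(U)$, $Q_r(x,t):=B_r(x)\times(t-r^2,t]$, and $\eta:=\delta/\e$. We often drop the subscript $\e$ and the argument $x/\delta$. Given a basis $e_1,\dots,e_n$ of $\mathcal L$, we set
\[
\tau_ju:=u(\cdot+\delta e_j),\qquad D_j:=\tau_j-1,\qquad \tu(x):=\int_{[0,1]^n}u\Big(x+\delta\sum_js_je_j\Big)ds.
\]
The operators $D_j$ commute with multiplication by $A(x/\delta)$, $b(x/\delta)$ and $m(x/\delta)$.

\medskip\noindent{\bf The flow.}
By standard semigroup theory, \eqref{flow} has a unique solution $u\in C([0,\infty);H^1)$. It satisfies $|u|\le1$, and $u_t\in C((0,\infty);L^2)\cap L^2_{\rm loc}((0,\infty);H^1_0)$. Testing with $\varphi u_t$, for smooth $\varphi$, gives
\begin{equation}\label{locen}
\Big[\int_\Omega\varphi\en\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Omega\Big(\varphi_t\en-\varphi m|u_t|^2-u_t\cdot(A\nabla u)\nabla\varphi\Big).
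\end{equation}
In particular the energy decreases. Differentiating the equation in time we get $\frac d{dt}\int m|u_t|^2+2\alpha\int|\nabla u_t|^2\le C\e^{-2}\int|u_t|^2$. Multiplying by a cut-off in time at scale $\e^2$, we deduce that for $t\ge\e^2$
\begin{equation}\label{ut}
\e^2\|u_t(t)\|_\Omega^2+\e^2\int_{\e^2}^t\|\nabla u_t\|_\Omega^2\le C\int_0^t\|u_t\|_\Omega^2\le CE_\e(u^0).
\end{equation}

\medskip\noindent{\bf The homogeneous energy.}
Let $G_\e(v;U):=\int_U\frac12|\nabla v|^2+\e^{-2}W(v)$. We use the following known facts; see \cite{JS3,ABO} for (i), \cite{AP} for (ii), and \cite[Chapters 4 and 6]{SS2} for (iii).

\begin{theorem}\label{thm:known}
Let $U\subset\R^n$ be a bounded Lipschitz domain and let $G_\e(v_\e;U)\le C\Le$.
\begin{itemize}
\item[(i)] Up to a subsequence, $Jv_\e\to\pi J$, where $J$ is an integer rectifiable $(n-2)$-current without boundary in $U$, and $\pi|J|(U')\le\liminf G_\e(v_\e;U')/\Le$ for all open $U'\subset U$. For $n=2$ the convergence holds in the flat norm.
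\item[(ii)] If $n=2$ and $Jv_\e\to\pm\pi\delta_y$ in $B_r(y)\subset U$, then $\liminf\big(G_\e(v_\e;B_r(y))-\pi\log\frac r\e\big)\ge-C$, with $C$ universal.
\item[(iii)] If $n=2$ and $p\in(0,1)$, then for small $\e$ there are sums $\mu_\e$ of at most $C_p$ signed unit Dirac masses with $\|Jv_\e-\pi\mu_\e\|_\flt\le\e^p$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:atoms}
Let $\mu=\sum_{i=1}^Md_i\delta_{x_i}$ with $|d_i|=1$, and let the balls $B_{4r}(x_i)\subset\Omega$ be disjoint. If $\mu'$ is an integer combination of Dirac masses with $|\mu'|(\Omega)\le M$ and $\|\pi\mu'-\pi\mu\|_\flt\le r$, then $\mu'=\sum_id_i\delta_{y_i}$ with $y_i\in B_r(x_i)$. Indeed, testing with $(r-|x-x_i|)_+$ shows that each $B_r(x_i)$ contains an atom of sign $d_i$.
\end{remark}

\noindent{\bf The renormalized energy.}
In the setting of Theorem \ref{thm:2d}, for distinct $y_1,\dots,y_M\in\Omega$ let $u_y:=e^{i\psi}\prod_l\big(\frac{x-y_l}{|x-y_l|}\big)^{d_l}$, where $\psi$ is harmonic and $u_y=g$ on $\partial\Omega$. Then
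\[
\WW(y):=\lim_{r\to0}\Big(\frac12\int_{\Omega\setminus\bigcup_iB_r(y_i)}|\nabla u_y|^2-\pi M|\log r|\Big).
\]
The function $\WW$ is smooth, and if $\varphi\in C_c^\infty(\Omega)$ is affine near each $y_i$, then (see \cite{BBH,JS1})
\begin{equation}\label{gradW}
\int_\Omega\nabla^2\varphi:(\nabla u_y\otimes\nabla u_y)-\frac12\Delta\varphi|\nabla u_y|^2=-\sum_i\nabla\varphi(y_i)\cdot\nabla_{y_i}\WW(y).
\end{equation}
Here $(\nabla u\otimes\nabla u)_{kl}=\partial_ku\cdot\partial_lu$. For $M=1$ one has $|\nabla\WW(y)|=2\pi|\nabla\psi(y)|$.

\medskip\noindent{\bf Correctors.}
By \eqref{normal}, for every $\xi\in\R^n$ there are a periodic function $\chi_\xi$ and a periodic skew-symmetric matrix field $\Sigma_\xi$, both in $H^1_{\rm loc}\cap L^\infty$, such that
\begin{equation}\label{corr}
A(\xi+\nabla\chi_\xi)=\xi+\dv\Sigma_\xi.
\end{equation}
Boundedness follows from the De Giorgi-Nash theorem; see \cite[Chapter 3]{Shen}. Solving a periodic Poisson equation, we also write $m=1+\dv q$ with $q$ periodic and bounded.

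\section{Homogenization at the scale of the core}

In this section we compare a map with its cell average $\tu$ at a fixed time.

\begin{lemma}\label{lem:ell}
Let $U'\subset\subset U$ be bounded open sets, let $u\in H^1(U;\R^2)$, and assume that $h:=\dv(A\nabla u)\in L^2(U)$. Set $K:=\|\nabla u\|_U$ and $H:=K+\|h\|_U$. For small $\delta$, with $C$ depending only on $U'$, $U$ and the medium, the following hold.
\begin{itemize}
\item[(i)] $\|u-\tu\|_{U'}\le C\delta K$, $\|\nabla\tu\|_{U'}\le K$, $\|\nabla^2\tu\|_{U'}\le CH$, and $\|\delta^{-1}D_ju-\partial_{e_j}\tu\|_{U'}\le C\delta H$.
\item[(ii)] For $\psi\in H^1_0(U';\R^{2\times n})$, $\ \big|\int\psi:(A\nabla u-\nabla\tu)\big|\le C\delta(K\|\nabla\psi\|_{U'}+H\|\psi\|_{U'})$.
\item[(iii)] For $\omega\in C^1_c(U')$, $\ \big|\int\omega(A\nabla u:\nabla u-|\nabla\tu|^2)\big|\le C\delta K(H\|\omega\|_\infty+K\|\nabla\omega\|_\infty)$.
\end{itemize}
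\end{lemma}

\begin{proof}
(i) The first two bounds are elementary. The map $v=\delta^{-1}D_ju$ solves $\dv(A\nabla v)=\delta^{-1}D_jh$. We test with $\omega^2v$, for a cut-off $\omega$, and move the difference quotient from $h$ to the test function. This gives $\|\nabla v\|\le CH$ on a neighborhood of $\overline{U'}$. Since $\partial_{e_j}\tu$ is the average of $v$ over a face of the cell, the last two bounds follow.

(ii) We argue with one component of $u$, a unit vector $\xi$ and a smooth scalar $\psi$. By \eqref{corr},
\[
\xi\cdot A\nabla u-\xi\cdot\nabla u=\nabla u\cdot(\dv\Sigma_\xi)(x/\delta)-A\nabla u\cdot(\nabla\chi_\xi)(x/\delta).
\]
We multiply by $\psi$ and integrate by parts. By skew-symmetry, the first term on the right contributes at most $\delta\|\Sigma_\xi\|_\infty\int|\nabla\psi||\nabla u|$. The second one gives $\delta\int\chi_\xi(x/\delta)(\psi h+\nabla\psi\cdot A\nabla u)$. Finally, $|\int\psi\,\xi\cdot\nabla(u-\tu)|\le C\delta K\|\nabla\psi\|_{U'}$.

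(iii) We have $\int\omega A\nabla u:\nabla(u-\tu)=-\int(u-\tu)\cdot(\omega h+(A\nabla u)\nabla\omega)$, which is bounded as claimed by (i). It remains to apply (ii) with $\psi=\omega\nabla\tu$.
\end{proof}

For a solution of \eqref{flow} we have $h=mu_t+\e^{-2}bW'(u)$ and $|W'(u)|^2\le4W(u)$. Hence
\begin{equation}\label{KH}
K^2+\e^2H^2\le C\HH_U(t),\qquad\text{where }\ \HH_U(t):=\int_U\en+\e^2\|u_t\|_U^2 .
\end{equation}
In particular $\delta KH\le C\eta\HH_U(t)$.

\section{Lattice differences}

In this section $D=D_j$, $\tau=\tau_j$ and $e=e_j$ for a fixed $j$, and constants depend only on $n,\alpha,\beta,\mathcal L$. The first lemma is stated at the scale of the core. It does not depend on the position of the origin in the cell.

\begin{lemma}\label{lem:analytic}
There is $c_1>0$ with the following property. Let $u$, with $|u|\le1$, solve the equation in \eqref{flow} with $\e=1$ and $\delta=\eta$ in $Q_6$, and assume that $N:=\lfloor c_1/\eta\rfloor\ge4$. Then
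\begin{align}
\sup_{Q_{1/4}}|D^ku|+\|\nabla D^ku\|_{Q_{1/4}}&\le C\,24^{-k}&&\text{for }0\le k\le N,\label{an1}\\
\sup_{Q_{1/4}}|D^ku|&\le C\,24^{-k}\eta^2\|\nabla u\|_{Q_3}&&\text{for }2\le k\le N.\label{an2}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $|mv_t-\dv(A\nabla v)|\le C|v|+F$ in $Q_{2r}$, with $F$ constant and $r\le3$. Denote by $[\,\cdot\,]_r$ the quadratic mean over $Q_r$. Moser's estimate for the subsolution $|v|$ and Caccioppoli's inequality, whose proofs are not affected by the time-independent weight $m$, give
\begin{equation}\label{moser}
\sup_{Q_r}|v|\le C[v]_{2r}+Cr^2F,\qquad [\nabla v]_r\le \frac Cr\sup_{Q_{2r}}|v|+CrF.
\end{equation}
The maps $v_k:=D^ku$ solve $m\partial_tv_k-\dv(A\nabla v_k)=bD^k(u-|u|^2u)$. For $k=0,1$ we can take $F=0$. Therefore
\[
\sup_{Q_1}|v_1|\le\gamma:=C\eta\|\nabla u\|_{Q_3}\le C_0\eta .
\]

For $z=(x,t)$ with $t\le0$ set $d_k(z):=\min\{1+t,\,1-|x|,\,1-|x+k\eta e|\}$. By convexity of the ball,
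\begin{equation}\label{stencil}
d_l(x+i\eta e,t)\ge d_k(x,t)\qquad\text{if }0\le i\le i+l\le k.
\end{equation}
We claim that there are $\rho\in(0,\frac18)$ and $\Theta\ge C_0$ such that, for all $k\ge1$,
\begin{equation}\label{claim}
|v_k(z)|\le\gamma\,k!\,(\Theta\eta)^{k-1}d_k(z)^{-k}\qquad\text{whenever }d_k(z)\ge k\eta|e|/\rho .
\end{equation}
This is true for $k=1$. Let $k\ge2$ and assume the claim for smaller indices. Set $d:=d_k(z)$ and $r:=\rho d/k$, so that $r\ge\eta|e|$. Let $S$ be the right-hand side of \eqref{claim}. On $Q_{8r}(z)$ we have $d_k\ge d':=d(1-1/k)\ge(k-1)\eta|e|/\rho$. By \eqref{stencil}, on this cylinder
\[
|\tau^iD^lu|\le\gamma\,l!\,(\Theta\eta)^{l-1}(d')^{-l}\le l!\,(\Theta\eta/d')^l\qquad\text{for }1\le l<k,\ i+l\le k.
\]
We expand the cubic term by means of
\[
D^k(w_1w_2w_3)=\sum_{l_1+l_2+l_3=k}\frac{k!}{l_1!\,l_2!\,l_3!}\;D^{l_1}w_1\;\tau^{l_1}D^{l_2}w_2\;\tau^{l_1+l_2}D^{l_3}w_3 .
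\]
If some $l_i$ equals $k$, the corresponding factor is not shifted, and the term is bounded by $|v_k|$. There are at most $3k^2$ other terms, and each is bounded by $(d/d')^kS\le4S$. Hence \eqref{moser} applies to $v_k$ on $Q_{8r}(z)$ with $F=Ck^2S$. In the same way it applies to $v_{k-1}$ with $F=Ck^2S'$, where $S':=Sd/(k\Theta\eta)$, and $|v_{k-1}|\le4S'$ there. Since $\eta|e|\le r$, we have $[v_k]_{2r}\le C\eta[\nabla v_{k-1}]_{3r}$. We conclude that
\[
|v_k(z)|\le C\eta\Big(\frac{S'}r+rk^2S'\Big)+Cr^2k^2S\le C\Big(\frac1{\rho\Theta}+\rho^2\Big)S,
\]
with $C$ independent of $\rho$, $\Theta$ and $k$. Choosing first $\rho$ small and then $\Theta$ large, we obtain \eqref{claim}.

Now take $c_1$ so small that $c_1|e|\le\rho/4$ and $4\Theta c_1\le1/48$. For $k\le N$ we have $d_k\ge\frac14\ge k\eta|e|/\rho$ on $Q_{1/2}$, and so $|v_k|\le4\gamma\,k!\,(4\Theta\eta)^{k-1}$ there. Since $k!\le2N^{k-2}$ for $2\le k\le N$, this gives \eqref{an2} and the first half of \eqref{an1}. The expansion above also shows that $F=Ck^248^{-k}$ is admissible for $v_k$ on $Q_{1/2}$. The second inequality in \eqref{moser} completes the proof.
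\end{proof}

Let $L_N(s):=\sum_{k=1}^N(-1)^{k-1}s^k/k$ be the truncated series of $\log(1+s)$. The next lemma says that $L_N(D)$ is almost a derivation.

\begin{lemma}\label{lem:leibniz}
Let $p\le4$. Assume that, at a given point, $|D^kw_i|\le12^{-k}\Lambda_i$ for $0\le k\le N$ and $i=1,\dots,p$. Then, at that point, the product $w:=w_1\cdots w_p$ satisfies
\[
\Big|L_N(D)w-\sum_i\big(L_N(D)w_i\big)\prod_{l\ne i}w_l\Big|\le C\,2^{-N}\prod_i\Lambda_i,\qquad \sum_{k=0}^N|D^kw|\le C\prod_i\Lambda_i.
\]
\end{lemma}

\begin{proof}
Let $s_i$ stand for $D$ acting on the $i$-th factor. Since $\tau$ is multiplicative, $D$ acts on the product as $\pi(s):=\prod_i(1+s_i)-1$. As formal power series, $\log(1+\pi(s))=\sum_i\log(1+s_i)$. Hence the polynomial $L_N(\pi(s))-\sum_iL_N(s_i)$ contains only monomials of total degree larger than $N$, and it has degree at most $N$ in each variable. Replace its coefficients by their absolute values. The resulting polynomial is bounded at $s_i=1/6$ independently of $N$, because $(7/6)^4-1<1$. Its value at $s_i=1/12$ is then at most $C2^{-N}$. This proves the first bound. The second one follows from $\sum_k((13/12)^4-1)^k<\infty$.
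\end{proof}

\section{General stress-energy identity}\label{sec:stress}

We now fix $c_0:=c_1/8$ and prove the identity from which both motion laws will follow.

\begin{proposition}\label{prop:stress}
Assume \eqref{regime} and $E_\e(u^0_\e)\le C\Le$. Let $\varphi(x,t)$ be smooth with bounded derivatives. Suppose that $\nabla\varphi(\cdot,t)$ is supported in a fixed compact subset of $\Omega$, and $\nabla^2\varphi(\cdot,t)$ in a fixed compact subset of an open set $U\subset\Omega$. Then, for small $\e$ and $0\le t_1<t_2\le1/\e$,
\begin{equation}\label{stress}
\Big[\int_\Omega\varphi\en\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Omega\Big((\varphi_t-\Delta\varphi)\en+\nabla^2\varphi:(\nabla\tu\otimes\nabla\tu)-\varphi m|u_t|^2\Big)+\mathcal R,
\end{equation}
where $|\mathcal R|\le C\eta\int_{t_1}^{t_2}\int_U\en+C(1+t_2)^{1/2}$.
\end{proposition}

\begin{proof}
The interval $[0,36\e^2]$ contributes $O(\e\Le)$ to the last term of \eqref{locen} and to the stress terms in \eqref{stress}. We may therefore assume that $t_1\ge36\e^2$. Below, $\iint$ denotes integration over $\Omega\times(t_1,t_2)$, and $\approx$ means equality up to an error bounded like $\mathcal R$. Write $X:=\nabla\varphi=\sum_jX^je_j$, and set
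\[
P_j:=\delta^{-1}L_N(D_j),\qquad N:=\lfloor c_1/\eta\rfloor,\qquad Z:=\sum_jX^jP_ju .
\]
By \eqref{locen} it is enough to prove that
\begin{equation}\label{two}
\iint u_t\cdot(A\nabla u)X\approx\iint mu_t\cdot Z\approx\iint\big(\en\dv X-\nabla X:(\nabla\tu\otimes\nabla\tu)\big).
\end{equation}

After scaling, \eqref{an2} shows that $|P_ju-\delta^{-1}D_ju|$ at $(x,t)$ is at most $C\eta$ times the quadratic mean of $|\nabla u|$ on $Q_{3\e}(x,t)$. By Fubini's theorem, Lemma \ref{lem:ell}(i) and \eqref{KH}, for $U'\subset\subset U''\subset\Omega$ we get
\begin{equation}\label{PD}
\int_{t_1}^{t_2}\|P_ju-\partial_{e_j}\tu\|_{U'}^2\le C\eta^2\int_{t_1-9\e^2}^{t_2}\HH_{U''}\le C\eta^2\Big(\int_{t_1}^{t_2}\!\!\int_{U''}\en+\e^2\Le\Big).
\end{equation}

{\it Proof of the first relation in \eqref{two}.} We make three replacements. Lemma \ref{lem:ell}(ii), with $\psi=u_t\otimes X$, replaces $A\nabla u$ by $\nabla\tu$. Estimate \eqref{PD} replaces $Z$ by $(\nabla\tu)X$. Finally,
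\[
\int(m-1)u_t\cdot(\nabla\tu)X=-\delta\int q(x/\delta)\cdot\nabla\big(u_t\cdot(\nabla\tu)X\big),
\]
which is estimated by Lemma \ref{lem:ell}(i). By \eqref{KH} and \eqref{ut}, the total error is at most
\[
C\eta\Big(\int_{t_1}^{t_2}\|u_t\|_\Omega^2+\e^2\|\nabla u_t\|_\Omega^2\Big)^{1/2}\Big(\int_0^{t_2}\HH_\Omega\Big)^{1/2}\le C\eta\Le(1+t_2)^{1/2},
\]
and $\eta\Le\le c_0$.

{\it Proof of the second relation in \eqref{two}.} Testing \eqref{flow} with $Z$ we obtain
\begin{equation}\label{test}
\iint mu_t\cdot Z=-\sum_j\iint X^j(P_j\en+r_j)-\sum_j\iint P_ju\cdot(A\nabla u)\nabla X^j,
\end{equation}
where $r_j:=A\nabla u:\nabla P_ju+\e^{-2}bW'(u)\cdot P_ju-P_j\en$. By \eqref{PD}, and by Lemma \ref{lem:ell}(ii) with $\psi=\sum_j\partial_{e_j}\tu\otimes\nabla X^j$, the last sum in \eqref{test} is $\approx\iint\nabla X:(\nabla\tu\otimes\nabla\tu)$. Here both estimates are applied inside $U$.

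The density $\en$ is a sum of products of at most four components of $u$ or $\nabla u$, with coefficients that commute with $D_j$. We apply Lemma \ref{lem:leibniz} to these products, with $\Lambda_i=C$ for the components of $u$ and $\Lambda_i=\Lambda:=\sum_{k\le N}12^k|D_j^k\nabla u|$ for those of $\nabla u$. By \eqref{an1}, the mean of $\Lambda^2$ on every interior cylinder of radius $\e/4$ is at most $C\e^{-2}$. Hence, for $U'\subset\subset\Omega$,
\[
\int_{t_1}^{t_2}\!\!\int_{U'}|r_j|\le C\frac{2^{-N}}{\delta\e^2}(1+t_2),\qquad \sum_{k=0}^N\int_{t_1}^{t_2}\!\!\int_{U'}|D_j^k\en|\le\frac C{\e^2}(1+t_2).
\]
Since $\eta\Le\le c_1/8$,
\[
\frac{2^{-N}}{\delta\e^2}=\frac{2^{-N}}{\eta\e^3}\le C\e^{-3}e^{-c_1/(2\eta)}\le C\e,
\]
so that $\iint X^jr_j\approx0$. In $\iint X^jP_j\en$ we move the differences onto $X^j$, but at most four of them in each term. The term $k=1$ gives $-\iint\en\,\partial_{e_j}X^j$. The error so made, together with the terms $k=2,3$, is at most $C\delta\iint\en\le C\e t_2$. The terms $k\ge4$ add up to at most $C\delta^3\e^{-2}(1+t_2)\le C\e(1+t_2)$. As $\sum_j\partial_{e_j}X^j=\dv X$, the proof is complete.
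\end{proof}

\section{The case $\delta_\e\le c_0\e/\Le$}\label{sec:mobile}

\subsection{Point vortices}
Here we work in the setting of Theorem \ref{thm:2d}. We begin by identifying the limit of the stress away from the vortices.

\begin{lemma}\label{lem:outer}
Let $u_\e\in H^1(\Omega;\R^2)$ have trace $g$, with $|u_\e|\le1$. Assume that $F_\e:=\dv(A\nabla u_\e)-\e^{-2}bW'(u_\e)\to0$ in $L^2(\Omega)$, that $Ju_\e\to\pi\sum_id_i\delta_{y_i}$ with distinct $y_i\in\Omega$, and that for all small $r$
\begin{equation}\label{outer}
\limsup_{\e\to0}\int_{\Omega\setminus\bigcup_iB_r(y_i)}\en\le\pi M|\log r|+C.
\end{equation}
Then, locally in $\Omega':=\Omega\setminus\{y_1,\dots,y_M\}$, we have $\tu_\e\to u_y$ strongly in $H^1$ and $\en\rightharpoonup\frac12|\nabla u_y|^2$ as measures.
\end{lemma}

\begin{proof}
It suffices to argue along a subsequence. By \eqref{outer} we may assume that $u_\e\rightharpoonup u_*$ in $H^1$ away from the points $y_i$, with $|u_*|=1$ and $u_*=g$ on $\partial\Omega$. On sets compactly contained in $\Omega'$, Lemma \ref{lem:ell} applies with $K\le C$ and $\delta H\to0$. Thus $\tu_\e\rightharpoonup u_*$ and $A\nabla u_\e\rightharpoonup\nabla u_*$ there. Consequently $j(u_\e)$ and $Aj(u_\e)$ both converge weakly to $j(u_*)$ in $L^2_{\rm loc}(\Omega')$.

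We first show that $u_*=u_y$. The convergence of the Jacobians shows that $u_*$ has degree $d_i$ around $y_i$. So $u_*=u_ye^{i\vartheta}$, with $\vartheta$ single-valued in $\Omega'$ and zero on $\partial\Omega$. In the whole of $\Omega$,
\begin{equation}\label{current}
\dv(Aj(u_\e))=iu_\e\cdot F_\e\to0\quad\text{in }L^2.
\end{equation}
Testing with functions that are constant near each $y_i$, we find that $\vartheta$ is harmonic in $\Omega'$ and has zero flux around each $y_i$. By \eqref{outer}, Lemma \ref{lem:ell}(iii) and lower semicontinuity, the Dirichlet integral of $\vartheta$ outside the balls $B_r(y_i)$ is $O(|\log r|)$. Hence the singularities of $\vartheta$ are removable, and $\vartheta=0$.

Next, $\varrho_\e:=|u_\e|^2\to1$ locally uniformly in $\Omega'$. Otherwise we blow up at scale $\e$ around points, in a compact subset of $\Omega'$, where $\varrho_\e\le1-c$. The rescaled maps are locally equicontinuous by the De Giorgi-Nash theorem. Since $\eta\to0$, periodic homogenization shows that a limit $w$ solves $\Delta w=\bar b\,W'(w)$ in $\R^2$, where $\bar b$ is the mean of $b$. Moreover $w$ has finite energy and $|w(0)|<1$. Pohozaev's identity gives $\int W(w)=0$, a contradiction.

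Let $\omega$ be a cut-off supported in a ball compactly contained in $\Omega'$. We test the equation for $\varrho=\varrho_\e$ with $\omega^2(1-\varrho)$ and get
\[
\int\omega^2\Big(\frac12A\nabla\varrho\cdot\nabla\varrho+\frac{b\varrho(1-\varrho)^2}{\e^2}\Big)=\int(1-\varrho)\Big(\omega^2(A\nabla u_\e:\nabla u_\e+u_\e\cdot F_\e)+\omega\nabla\omega\cdot A\nabla\varrho\Big)\to0.
\]
On the ball write $u_\e=\sqrt\varrho\,e^{i\theta_\e}$, with $\theta_\e\rightharpoonup\theta$ in $H^1$. Then $u_y=e^{i\theta}$ and $\theta$ is harmonic. Testing \eqref{current} with $\omega^2\theta_\e$ gives
\[
\int\omega^2\varrho A\nabla\theta_\e\cdot\nabla\theta_\e\to-\int\theta\,\nabla(\omega^2)\cdot\nabla\theta=\int\omega^2|\nabla u_y|^2 .
\]
The last two displays prove the convergence of $\en$. By Lemma \ref{lem:ell}(iii) we also get $\int\omega^2|\nabla\tu_\e|^2\to\int\omega^2|\nabla u_y|^2$, so that $\tu_\e$ converges strongly.
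\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2d}]
Fix $r_0>0$ such that, for each $s\in[0,S]$, the balls $B_{4r_0}(x_i(s))$ are disjoint and contained in $\Omega$. Let
\[
s_\e:=\sup\big\{s\le S:\ \|Ju_\e(s'\Le)-\pi\mu(s')\|_\flt\le r_0\text{ for all }s'\le s\big\}.
\]
For $t\le\e^2$ we have $\|u_\e(t)-u^0_\e\|_\Omega^2\le C\e^2\Le$. By \eqref{jac}, $Ju_\e(t)\to\pi\mu(0)$ uniformly for such $t$, and so $s_\e\Le\ge\e^2$.

{\it Step 1: lower bounds.} Take any times $t_\e\in[\e^2,s_\e\Le]$ and write $u=u_\e(t_\e)$. By \eqref{ut}, $\HH_\Omega(t_\e)\le C\Le$. Since $W(\tu)\le2W(u)+2|u-\tu|^2$, we can fix $c\ge1$ such that $(c\e)^{-2}W(\tu)\le\e^{-2}bW(u)+C\e^{-2}|u-\tu|^2$. Let $U_1\subset\subset U_2\subset U'\subset\subset\Omega$. Lemma \ref{lem:ell}(i),(iii) and \eqref{KH} give
\begin{equation}\label{compare}
G_{c\e}(\tu;U_1)\le\int_{U_2}\en+C\eta\Le+o(1)\le\int_{U_2}\en+C+o(1),
\end{equation}
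where $C$ depends on $U'$ but not on $U_1$ and $U_2$. By \eqref{jac}, $J\tu-Ju\to0$ locally. By Theorem \ref{thm:known}(i) and \eqref{compare}, along a subsequence $Ju\to\pi\mu'$ with $|\mu'|(\Omega)\le M$. Remark \ref{rem:atoms} gives $\mu'=\sum_id_i\delta_{y_i}$, with $y_i$ within distance $r_0$ of $\lim x_i(t_\e/\Le)$. Theorem \ref{thm:known}(ii) and \eqref{compare} now yield
\[
\liminf_{\e\to0}\Big(\int_{B_r(y_i)}\en-\pi\log\frac r\e\Big)\ge-C\qquad\text{for all }r\le r_0 .
\]
Since $E_\e(u)\le\pi M\Le+C$, we conclude that \eqref{outer} holds, that $\en/\Le\rightharpoonup\pi\sum_i\delta_{y_i}$, and that $E_\e(u)\ge\pi M\Le-C$. The last inequality, for $t_\e=s_\e\Le$, gives
\begin{equation}\label{diss}
\int_0^{s_\e\Le}\|\partial_tu_\e\|_\Omega^2\,dt\le C.
\end{equation}

{\it Step 2: trajectories.} Let $t_\e(s):=\max\{\e^2,\min\{s,s_\e\}\Le\}$ and $\nu_\e(s):=\en(\cdot,t_\e(s))/\Le$. By \eqref{locen} and \eqref{diss}, for $\varphi\in C^1(\overline\Omega)$,
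\[
|\langle\nu_\e(s)-\nu_\e(s'),\varphi\rangle|\le C\|\varphi\|_{C^1}\big(\Le^{-1}+|s-s'|^{1/2}\big).
\]
Along a subsequence, $s_\e\to s_*$ and $\nu_\e(s)$ converges uniformly in $s$ to a continuous curve of measures. By Step 1 this curve is $\pi\sum_i\delta_{y_i(s)}$, where $|y_i(s)-x_i(\min\{s,s_*\})|\le r_0$, the $y_i$ are continuous, and $y(0)=x(0)$. Applying Step 1 to arbitrary convergent sequences of parameters $s$, we also get
\begin{equation}\label{unif}
Ju_\e(t_\e(s))\to\pi\sum_id_i\delta_{y_i(s)}\qquad\text{uniformly in }s\in[0,S].
\end{equation}

{\it Step 3: the motion law.} Let $s_0\in(0,s_*)$, and let $\varphi\in C_c^\infty(\Omega)$ be affine near each $y_i(s_0)$. Choose an open set $U$ containing the support of $\nabla^2\varphi$ and at positive distance from these points. For $s_1<s_2$ close to $s_0$, Step 1 shows that $\int_U\en(\cdot,s\Le)\le C$ uniformly for $s\in[s_1,s_2]$ and small $\e$. By \eqref{diss}, along a further subsequence, $\|\partial_tu_\e(s\Le)\|_\Omega\to0$ for almost every $s\in[s_1,s_2]$. For such $s$, Lemma \ref{lem:outer} applies.

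We write \eqref{stress} between the times $s_1\Le$ and $s_2\Le$ and divide by $\Le$. The dissipation term and the remainder vanish in the limit. By dominated convergence and \eqref{gradW},
\[
\pi\sum_i\big(\varphi(y_i(s_2))-\varphi(y_i(s_1))\big)=-\int_{s_1}^{s_2}\sum_i\nabla\varphi(y_i(s))\cdot\nabla_{y_i}\WW(y(s))\,ds.
\]
Hence $y$ solves \eqref{ode}, and $y=x$ on $[0,s_*]$. If $s_\e<S$, then by continuity $\|Ju_\e(s_\e\Le)-\pi\mu(s_\e)\|_\flt=r_0$, which contradicts \eqref{unif} for small $\e$. So $s_\e=S$, and \eqref{unif} is the claim. Since every subsequence has a further subsequence for which this holds, the theorem is proved.
\end{proof}

\begin{remark}
Initial data as in Theorem \ref{thm:2d} exist for every configuration. Take the usual maps $w_\e$ with $G_\e(w_\e;\Omega)\le\pi M\Le+C$ and $|\nabla^lw_\e|\le C(\e+\min_i|x-x_i|)^{-l}$ for $l=1,2$. Near the vortices add the corrector $\delta\sum_k\chi_k(x/\delta)\partial_kw_\e$, where $\chi_k$ corresponds to the $k$-th coordinate vector, and then project onto the closed unit disc. By \eqref{normal}, the resulting map has energy at most $G_\e(w_\e;\Omega)+C\eta\Le+C$.
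\end{remark}

\subsection{Vortex filaments}

\begin{proof}[Proof of Theorem \ref{thm:nd}]
Let $\varphi\ge0$ be a smooth function that equals $\frac12\dist^2(x,\Gamma_t)$ near $\Gamma_t$, is positive away from $\Gamma_t$, and is constant outside a thin tubular neighborhood. Near $\Gamma_t$ we have $\nabla^2\varphi\le I$. Since $\Gamma_t$ moves by mean curvature, $\varphi_t-\Delta\varphi+2$ vanishes on $\Gamma_t$ together with its gradient \cite{AS}. Therefore, in $\Omega\times[0,T]$,
\[
\nabla^2\varphi\le(1+C\varphi)I,\qquad\varphi_t-\Delta\varphi\le-2+C\varphi .
\]
We apply Lemma \ref{lem:ell}(iii) with $\omega$ equal to $1+C\varphi$ times a cut-off that is $1$ on the support of $\nabla\varphi$. This gives
\[
\int_\Omega\nabla^2\varphi:(\nabla\tu\otimes\nabla\tu)\le2\int_\Omega(1+C\varphi)\en+C\eta\HH_\Omega(t).
\]
As $\eta\int_0^T\HH_\Omega\le C\eta\Le\le C$, Proposition \ref{prop:stress} with $U=\Omega$ and Gronwall's lemma yield
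\[
\int_\Omega\varphi\en(t)\le C\Big(1+\int_\Omega\varphi\en(0)\Big)=o(\Le).
\]
This is the second relation in the statement.

By Theorem \ref{thm:known}(i), every limit point $\pi J_t$ of $Ju_\e(t)$ is supported in $\Gamma_t$. By the constancy theorem, $J_t=\sum_lc_l(t)\Gamma^l_t$, where $\Gamma_t^l$ are the components of $\Gamma_t$ and $c_l(t)\in\Z$. We have to show that $c_l(t)=1$.

Suppose that $Ju_\e(t_1)$ and $Ju_\e(t_2)$ converge along a subsequence, and let $h:=(t_2-t_1)^{1/2}$. Define $w_\e$ on $\Omega\times(-h,2h)$ by $w_\e(\cdot,s):=u_\e(t_1+h\min\{s_+,h\})$. By \eqref{ut}, the energy $G_\e$ of $w_\e$ in $n+1$ variables is at most $Ch\Le$. By Theorem \ref{thm:known}(i), a subsequence of $Jw_\e/\pi$ converges to a current without boundary and of mass at most $Ch$. This current equals $J_{t_1}\times(-h,0)$ for $s<0$, and $J_{t_2}\times(h,2h)$ for $s>h$. Let $\omega$ be a smooth $(n-2)$-form compactly supported in $\Omega$, and let $\theta\in C_c^\infty((-h,2h);[0,1])$ equal $1$ on $[0,h]$. Testing with $d(\theta\omega)$ gives
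\[
|\langle J_{t_2}-J_{t_1},\omega\rangle|\le Ch\|d\omega\|_\infty .
\]
Locally in time we can choose $\omega$ closed near $\Gamma_t$, with integral $1$ on $\Gamma^l_t$ and $0$ on the other components. It follows that $c_l(t_1)=c_l(t_2)$ if $t_2-t_1$ is smaller than a constant independent of the subsequence. We apply this along a fine partition of $[0,t]$ and obtain $c_l(t)=c_l(0)=1$.
\end{proof}

\section{The case $\delta_\e=K\e/\Le$}\label{sec:sharp}

This section contains the proof of Theorem \ref{thm:sharp}. We rescale by $\e$, so that the domain is $B_R$ and the coefficient is $1+\kappa\cos(kx_2)$, with
\[
R:=1/\e,\qquad k:=2\pi\e/\delta,\qquad\text{that is,}\quad R=e^{Kk/2\pi}.
\]
All constants are independent of $k$ and $R$, which are large. Let $V=f(r)e^{i\theta}$ be the radial vortex of degree one, which solves $\Delta V=W'(V)$. We recall (see \cite{GPS}) that $f$ is smooth and odd, $f'(0)>0$, $1-f^2$ is positive and comparable to $(1+r)^{-2}$, $|f'|\le C(1+r)^{-3}$, and $|\nabla^lV|\le C(1+r)^{-l}$ for $l=1,2$.

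For compactly supported $\zeta\in H^1(\R^2;\mathbb C)$ set
\begin{gather*}
\mathcal B(\zeta):=\int|\nabla\zeta|^2-(1-|V|^2)|\zeta|^2+2(V\cdot\zeta)^2,\\
\|\zeta\|^2:=\int|\nabla(\zeta\overline V)|^2+(1-|V|^2)|\nabla\zeta|^2+(V\cdot\zeta)^2 .
\end{gather*}
Let $\omega_0$ be a smooth, radial, non-increasing cut-off between $B_1$ and $B_2$. We apply the inequalities of \cite[Propositions 2 and 6]{GPS} to $V+t\zeta$ and let $t\to0$. This shows that $\mathcal B\ge0$ and that
\begin{equation}\label{coerc}
\mathcal B(\zeta)\ge c\|\zeta\|^2\qquad\text{if }\ \int\omega_0\,\zeta\cdot\partial_1V=\int\omega_0\,\zeta\cdot\partial_2V=\int\omega_0\,\zeta\cdot iV=0 .
\end{equation}

\begin{lemma}\label{lem:fourier}
Let $\widehat W(k):=\int_{\R^2}W(V)\cos(kx_2)\,dx$. There are $L>0$ and $k_j\to+\infty$ such that $|\widehat W(k_j)|\ge e^{-Lk_j}$.
\end{lemma}

\begin{proof}
Write the Taylor series of $f$ as $\sum_l(-1)^lf_lr^{2l+1}$. The equation $f''+f'/r-f/r^2=f^3-f$ gives
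\[
4l(l+1)f_l=f_{l-1}+\sum_{l_1+l_2+l_3=l-2}f_{l_1}f_{l_2}f_{l_3}.
\]
The sum has $l(l-1)/2$ terms. By induction, $f_l\ge f_0\vartheta^l$ with $\vartheta:=\min\{1/8,f_0/5\}$. Substituting $r=is$, the series of $(1-f^2)^2$ becomes a series in $s$ with non-negative coefficients, and the coefficient of $s^{2l+2}$ is at least $2f_0^2\vartheta^l$. Its radius of convergence is thus at most $\vartheta^{-1/2}$.

Let $L>\vartheta^{-1/2}$. The function $W(V)$ is radial and integrable, and $\widehat W$ is its Fourier transform. If $|\widehat W(k)|<e^{-Lk}$ for all large $k$, then by Fourier inversion $x_1\mapsto W(V(x_1,0))$ extends holomorphically to the disc of radius $L$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Since $u_0=e^{i\theta+ix_1}$, we have $|\nabla\WW(0)|=2\pi$. To construct the solutions we take $K_0:=16\pi L$ and $k=k_j$, so that $R^{-1/2}\le e^{-4Lk}$.

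{\it Step 1: coordinates near the vortex.} Let $|\xi|\le1$ and $h\in\{0,1\}$. We translate $V$, $\omega_0$, $\mathcal B$ and $\|\cdot\|$ so that they are centered at $(0,\xi)$, and keep the same symbols. Call $\zeta$ \emph{symmetric} if $\zeta(-x_1,x_2)=-\overline{\zeta(x_1,x_2)}$. The maps $V$ and $\partial_2V$ are symmetric, whereas $\partial_1V$ and $iV$ have the opposite parity. Let $\mathcal X$ be the space of symmetric maps in $H^1_0(B_R)$, with the norm $\|\cdot\|$, and let $\mathcal X_0:=\{\zeta\in\mathcal X:\int\omega_0\zeta\cdot\partial_2V=0\}$. By \eqref{coerc}, $\mathcal B$ is coercive on $\mathcal X_0$.

Let $\omega$ be a radial cut-off between $B_{R-3}$ and $B_{R-2}$, and let $\varrho$ be a radial mollifier supported in $B_1$. For $\zeta\in\mathcal X$ write $\zeta\overline V=\zeta_1+i\zeta_2$, and define, linearly in $\zeta$,
\[
\phi:=\varrho*(\omega\zeta_2)\in C_c^\infty(B_R),\qquad z:=\zeta-iV\phi=V\big(\zeta_1+i(\zeta_2-\phi)\big)+(1-|V|^2)\zeta .
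\]
We claim that
\begin{equation}\label{chart}
\|z\|_{H^1}+\|\nabla\phi\|_{L^2}+\|\nabla\phi\|_{L^\infty}\le C\|\zeta\|.
\end{equation}
Indeed, $\|\zeta\|$ controls $\zeta_1$ in $H^1$ and $\nabla\zeta_2$ in $L^2$. By Poincar\'e's inequality in the boundary layer, it then controls $\nabla(\omega\zeta_2)$ in $L^2$ and $\zeta_2-\phi$ in $H^1$. Since $\zeta\nabla\overline V=\nabla(\zeta\overline V)-\overline V\nabla\zeta$ and $|\nabla V|\ge c$ on $B_2$, it controls $\zeta$ in $L^2(B_2)$. Finally, the Hardy inequality
\[
\|(1+|x|)^{-2}\zeta\|_{\R^2}\le C\|\zeta\|_{B_2}+C\|(1+|x|)^{-1}\nabla\zeta\|_{\R^2}
\]
shows that it controls $(1-|V|^2)\zeta$ in $H^1$.

To adjust the boundary values, let $z_0:=(x/|x|-V)(|x|-R+1)_+$, so that $\|z_0\|_{H^1(B_R)}\le CR^{-1/2}$. Set
\[
U:=V+z_0+z,\qquad\Psi:=Ue^{i(\phi+hx_1/R)},\qquad F(\zeta):=\int_{B_R}\frac12|\nabla\Psi|^2+(1+\kappa\cos kx_2)W(\Psi).
\]
The map $\Psi$ is symmetric, and for $h=1$ it equals $g(x/R)$ on $\partial B_R$.

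{\it Step 2: expansion of the energy.} With $p:=\nabla\phi+(h/R,0)$ we have $\frac12|\nabla\Psi|^2=\frac12|\nabla U|^2+j(U)\cdot p+\frac12|U|^2|p|^2$. Thus $F$ is a polynomial of degree four on $\mathcal X$. We measure polynomials by the norms of their multilinear forms, and claim that
\begin{equation}\label{expand}
F=F(0)+\tfrac12\mathcal B+\mathcal N+\kappa\mathcal G+\mathcal T_h,\qquad \|\mathcal B\|+\|\mathcal N\|\le C,\quad\|\mathcal G\|\le\frac Ck,\quad\|\mathcal T_h\|\le CR^{-1/2}.
\end{equation}
Here $\mathcal N$ has only cubic and quartic terms, $\mathcal G(\zeta):=\int\cos(kx_2)(W(U)-W(V+z_0))$, and $\mathcal B,\mathcal N,\mathcal G$ do not depend on $h$.

To see this, let first $\kappa=h=0$ and drop $z_0$. The linear terms vanish because $V$ is a solution. The quadratic ones equal $\frac12\mathcal B$, because the derivative of $\zeta\mapsto\Psi$ at $0$ is the identity. All terms of degree at least two in $(z,\nabla\phi)$ are bounded forms on $H^1\times(L^2\cap L^\infty)$, by the embedding $H^1\subset L^4$. By \eqref{chart} this bounds $\mathcal B$ and $\mathcal N$. It also shows that restoring $z_0$ changes the non-constant part by $O(R^{-1/2})$.

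The terms containing $h$ are
\[
\frac hR\int_{B_R}\big(j_1(U)+(|U|^2-1)\partial_1\phi\big)+\frac{h^2}{2R^2}\int_{B_R}|U|^2 ,
\]
where we used $\int\partial_1\phi=0$. We have $\int(iz\cdot\partial_1V+iV\cdot\partial_1z)=2\int iz\cdot\partial_1V$, $\|\nabla V\|_{B_R}^2\le C\log R$ and $1-|V|^2\in L^2$. So their non-constant part has norm at most $CR^{-1}\sqrt{\log R}$.

Finally, integrating by parts, $\mathcal G$ equals $k^{-1}\int\sin(kx_2)(1-|U|^2)\,U\cdot\partial_2U$ up to a constant. As polynomials in $z\in H^1$, the factor $1-|U|^2$ is bounded with values in $L^2\cap L^4$, and $U\cdot\partial_2U$ is bounded with values in $L^2+L^{4/3}$. This proves \eqref{expand}.

{\it Step 3: the pinning force.} We complexify $\mathcal X$ and let $\kappa$ be complex. By \eqref{coerc}, \eqref{expand} and the contraction principle, there is $c_2>0$ such that for $|\kappa|\le c_2k$ the equation $dF(\zeta)|_{\mathcal X_0}=0$ has a unique solution $\zeta\in\mathcal X_0$ in a fixed small ball. This solution is holomorphic in $\kappa$, real for real $\kappa$, and continuous in $\xi$, and it satisfies $\|\zeta\|\le C(|\kappa|/k+R^{-1/2})$.

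Let $\omega_R$ be $\omega_0$ dilated by the factor $R/4$ about $(0,\xi)$, and let $Y:=\omega_R\partial_2V$. Then $Y\in\mathcal X\setminus\mathcal X_0$ and $\|Y\|\le C$. Since $\partial_2V$ solves the linearized equation,
\[
\mathcal B(Y)=\int|\nabla\omega_R|^2|\partial_2V|^2\le CR^{-2}.
\]
Define $\ell_h(\kappa,\xi):=dF(\zeta)[Y]$. By \eqref{expand},
\begin{equation}\label{ell}
|\ell_h|\le C,\qquad|\ell_1-\ell_0|\le CR^{-1/2},\qquad\ell_0(\kappa,-\xi)=-\ell_0(\kappa,\xi).
\end{equation}
The last identity follows from the symmetry $\zeta\mapsto\overline{\zeta(x_1,-x_2)}$. For $h=0$ it maps the problem for $\xi$ to the problem for $-\xi$, and it changes the sign of $Y$.

At $\kappa=0$ we have $\|\zeta\|\le CR^{-1/2}$ and, by Cauchy's estimate, $\|\partial_\kappa\zeta\|\le C$. Hence
\[
\partial_\kappa\ell_0(0,\xi)=\mathcal B(\partial_\kappa\zeta,Y)+d\mathcal G(0)[Y]+O(R^{-1/2}).
\]
The first term is $O(1/R)$ by the Cauchy-Schwarz inequality for $\mathcal B\ge0$. Since $W'(V)\cdot iV=0$, the second one equals
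\[
\int\cos(kx_2)\,\omega_R\,\partial_2(W(V))=k\sin(k\xi)\widehat W(k)+O(R^{-3}).
\]
Taking $\xi=\xi_k:=\pi/(2k)$, Lemma \ref{lem:fourier} gives $|\partial_\kappa\ell_0(0,\xi_k)|\ge e^{-Lk}$ for large $j$.

{\it Step 4: from small to finite contrast.} Let $Q$ be the Taylor polynomial at $0$ of $\ell_0(\cdot,\xi_k)$, of degree $J:=\lceil5Lk/\log k\rceil$. By \eqref{ell} and Cauchy's estimates on $|\kappa|\le c_2k$,
\[
|\ell_0(\kappa,\xi_k)-Q(\kappa)|\le C(c_2k)^{-J}\le e^{-4Lk}\qquad\text{for }\kappa\in[0,1].
\]
We use the inequalities of Markov and Remez \cite{BE}: for every measurable $I\subset[0,1]$ of positive measure,
\[
\frac{|Q'(0)|}{2J^2}\le\max_{[0,1]}|Q|\le\Big(\frac4{|I|}\Big)^J\sup_I|Q| .
\]
The left-hand side is at least $e^{-2Lk}$. So the set $I_j:=\{\kappa\in[0,1]:|Q(\kappa)|\le2e^{-3Lk}\}$ satisfies $|I_j|\le4(2e^{-Lk})^{1/J}\to0$. We pass to a subsequence with $\sum_j|I_j|<\infty$. By the Borel-Cantelli lemma, for almost every $\kappa\in(0,1)$ and all large $j$ we have $|\ell_0(\kappa,\xi_k)|\ge e^{-3Lk}$. Since $R^{-1/2}\le e^{-4Lk}$, \eqref{ell} shows that $\ell_1(\kappa,\xi_k)$ and $\ell_1(\kappa,-\xi_k)$ have opposite signs. Hence $\ell_1(\kappa,\xi)=0$ for some $|\xi|\le\xi_k$. For this $\xi$ and $h=1$, $dF(\zeta)=0$ on all of $\mathcal X$.

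{\it Step 5: conclusion.} Let $y:=z_0+z$, so that $\|y\|_{H^1}\to0$. The derivative of $\zeta\mapsto\Psi$ in the direction $\zeta'$ is $(\zeta'+iy\phi')e^{i(\phi+x_1/R)}$, where $\phi'$ is associated with $\zeta'$. Since $\|\phi'\|_{W^{1,\infty}}\le C\|\zeta'\|_{L^2}$, a Neumann series in $H^1_0$ shows that this derivative maps $\mathcal X$ onto $\mathcal X$. Thus $\Psi$ is critical for all symmetric variations. By symmetry it is also critical for variations of the opposite parity. So $u_j(x):=\Psi(Rx)$ is a stationary solution of \eqref{flow}, and $|u_j|\le1$ by the maximum principle. Its energy is $F(\zeta)=F(0)+O(1)=\pi\log R+O(1)$. Finally,
\[
j(\Psi)-j(V)=\nabla\big(iV\cdot y+\phi+x_1/R\big)+\big(2iy\cdot\nabla V+iy\cdot\nabla y+(|U|^2-1)p\big),
\]
and the last bracket is $O(\sqrt{\log R})$ in $L^1(B_R)$. After scaling back, $\|Ju_j-J(V(R\,\cdot))\|_\flt\le CR^{-1}\sqrt{\log R}$. Therefore $Ju_j\to\pi\delta_0$.
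\end{proof}

\section{The case $\delta_\e\gg\e$}\label{sec:frozen}

We use the $\Gamma$-liminf inequality of \cite[Theorem 0.6]{ABCDP}. In our normalization, it states that if $a$ is measurable, periodic and bounded between positive constants, $\lambda<1$, and $Jv_\e\to\pi\mu'$ in a Lipschitz domain $U$, then
\begin{equation}\label{liminf}
\liminf_{\e\to0}\frac1\Le\int_U\frac12a\Big(\frac x\delta\Big)|\nabla v_\e|^2+\frac1{\e^2}W(v_\e)\ \ge\ \sigma(a)|\mu'|(U).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:frozen}]
Suppose that the claim fails. Then, for some $r_0$ as in Remark \ref{rem:atoms} and along a subsequence, there is a first time $T_\e$ at which $\|Ju_\e(T_\e)-\pi\mu\|_\flt=r_0$. Take any times $t_\e\le T_\e$. By Theorem \ref{thm:known}(i), \eqref{liminf} and Remark \ref{rem:atoms}, a subsequence of $Ju_\e(t_\e)$ converges to $\pi\sum_id_i\delta_{y_i}$ with $y_i\in B_{r_0}(x_i)$. Applying \eqref{liminf} in small balls around the $y_i$, we see that the energy outside any neighborhood of these points is $o(\Le)$. For $t_\e=T_\e$ we have $y_i\ne x_i$ for some $i$, which we now fix. Along the corresponding subsequence there is $r>0$ such that
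\begin{equation}\label{empty}
\int_{B_r(x_i)}\en(\cdot,T_\e)=o(\Le).
\end{equation}

We next locate an initial vortex at the scale $\delta$. Apply Theorem \ref{thm:known}(iii) to $u^0_\e$, with $p\in(\lambda,1)$. Up to a subsequence, the atoms of $\mu_\e$ split into clusters of diameter $O(\delta)$, whose mutual distances are much larger than $\delta$. Some cluster converging to $x_i$ has total weight $d\in\Z\setminus\{0\}$. It is contained in $B_{R_0\delta}(z_\e)$ for some fixed $R_0$ and some $z_\e\in\delta\Z^2$ with $z_\e\to x_i$.

The closed set $\mathcal Z:=\{a=\min a\}$ has compact components. Hence $\mathcal Z\cap\overline B_{R_0}$ is contained in a compact and relatively open subset of $\mathcal Z$. We can therefore find $\psi\in C_c^\infty(\R^2)$ that equals $1$ on $B_{R_0}$ and takes only the values $0$ and $1$ on $\mathcal Z$. Set
\[
N_\e(t):=\frac1\pi\int_\Omega\psi\Big(\frac{x-z_\e}\delta\Big)Ju_\e(t)\,dx .
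\]
This function is continuous in $t$, and $N_\e(0)\to d$ because $\e^p/\delta\to0$.

For $t_\e\le T_\e$ let $v_\e(y):=u_\e(z_\e+\delta y,t_\e)$. We apply Theorem \ref{thm:known}(i) to $v_\e$ with the parameter $\e':=\e\Le/\delta$. Note that $|\log\e'|\sim(1-\lambda)\Le$, and that the potential term of $G_{\e'}(v_\e)$ tends to zero. Along a subsequence $Jv_\e\to\pi\nu$ locally, and every atom $y_0$ of $\nu$ satisfies
\begin{equation}\label{atom}
\liminf_{\e\to0}\frac1{2\Le}\int_{B_{\rho\delta}(z_\e+\delta y_0)}|\nabla u_\e(t_\e)|^2\ge\pi(1-\lambda)\qquad\text{for all }\rho>0.
\end{equation}

We claim that $y_0\in\mathcal Z$. Otherwise let $\gamma:=\frac12(a(y_0)-\min a)>0$, and let $a_\rho$ equal $a-\gamma$ on $B_\rho(y_0)+\Z^2$ and $a$ elsewhere. For small $\rho$ we have $\operatorname{ess\,inf}a_\rho=\min a$. By dominated convergence in the cell formula and in its dual, the homogenized matrix of $a_\rho$ tends to $\ho$ as $\rho\to0$. Hence $\sigma(a_\rho)\to\sigma(a)$. On the other hand, \eqref{liminf} for $a_\rho$ and \eqref{atom} give
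\[
M\sigma(a)\ge\liminf_{\e\to0}\frac{E_\e(u_\e(t_\e))}\Le\ge M\sigma(a_\rho)+\gamma\pi(1-\lambda),
\]
which is impossible for small $\rho$.

It follows that $\langle\nu,\psi\rangle\in\Z$. Since the times $t_\e$ were arbitrary, $\sup_{t\le T_\e}\dist(N_\e(t),\Z)\to0$. By continuity, $N_\e(T_\e)\to d\ne0$. So for $t_\e=T_\e$ the measure $\nu$ has an atom, and \eqref{atom} contradicts \eqref{empty}.
\end{proof}

\end{document}
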